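\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\range}{\operatorname{range}}

\title{Sharp comparison of the $1/H$-variations of fractional Brownian motion along Lebesgue and equidistant partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\rho(H)=c_H/\E|Z|^{1/H}$, where $c_H$ is the level-crossing constant of fractional Brownian motion and $Z\sim N(0,1)$. Bednorz and \L ochowski recently found the sign of $\rho(H)-1$. We find its size. We compute $\rho'(1/2)=-4\kappa$ in closed form, with $\kappa=0.5608\ldots$. On $(0,1/2)$ the ratio is strictly decreasing and exceeds $e^{\kappa(1/H-2)}$, and $\kappa$ is the best constant in this inequality. As $H\to1$, we have $1-\rho(H)\sim\frac12(1-H)|\log(1-H)|$. As $H\to0$, the ratio equals $(8e)^{1/(2H)}\exp(-\frac\alpha2H^{-1/3})$ up to polynomial factors, where $-\alpha$ is the largest zero of the Airy function. The same argument gives $\sqrt H\,\E\max_{[0,1]}B^H\to\sqrt2$, which answers a question of Bisewski. The main tools are convexity of the truncated-variation rate in the spectral amplitude, its exact first variation at Brownian motion, and barrier estimates in the logarithm of the frequency.
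\end{abstract}

\section{Introduction and statement}
The $1/H$-variation of fractional Brownian motion depends on how the path is sampled. Equidistant times give a Gaussian moment, while the hitting times of a fine spatial grid give the level-crossing constant. This paper asks how far apart the two values are.

Let $B^H$, $0<H<1$, be fractional Brownian motion (fBm) with $B^H_0=0$ and $\E(B^H_t-B^H_s)^2=|t-s|^{2H}$. The truncated variation of a continuous path at level one is
\[
 \TV^1(f,[0,L])=\sup_{0=t_0<\dots<t_n=L}\sum_{i=1}^n\bigl(|f(t_i)-f(t_{i-1})|-1\bigr)_+ .
\]
By \cite[Corollaries 2.1 and 3.1]{BL2025}, the level-crossing constant of \cite{DLMP} is the positive finite limit
\begin{equation}\label{eq:c}
 c_H=\lim_{L\to\infty}\frac1L\E\TV^1(B^H,[0,L]).
\end{equation}
With $Z\sim N(0,1)$, put
\[
 m_H=\E|Z|^{1/H}=\frac{2^{1/(2H)}}{\sqrt\pi}\Gamma\Bigl(\frac12+\frac1{2H}\Bigr),\qquad
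 \mu=\E|Z|=\sqrt{2/\pi},\qquad \rho(H)=\frac{c_H}{m_H}.
\]
The symbols $\gamma,\zeta,\psi,\psi_1$ denote Euler's constant and the zeta, digamma and trigamma functions. Let $-\alpha=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$, and let
\[
 \kappa=\gamma+\log\pi-\frac{\log2}3-\frac32-\frac{\zeta'(2)}{\zeta(2)}=0.5608\ldots .
\]

\begin{theorem}\label{thm:main}
The ratio $\rho$ is continuous on $(0,1)$ and has the following properties.
\begin{enumerate}
\item[(i)] It is differentiable at $1/2$, with $\rho(1/2)=1$ and $\rho'(1/2)=-4\kappa$.
\item[(ii)] It is smaller than one on $(1/2,1)$, and
\[
 \rho(H)=1-\frac{1-H}2\log\frac1{1-H}+O(1-H)\qquad(H\to1).
\]
\item[(iii)] It is strictly decreasing on $(0,1/2]$, and
\[
 \boxed{c_H>e^{\kappa(1/H-2)}\,m_H\qquad(0<H<1/2).}
\]
No larger constant can replace $\kappa$.
\item[(iv)] As $H\to0$,
\[
 \boxed{\log\rho(H)=\frac{\log(8e)}{2H}-\frac{\alpha}{2H^{1/3}}+O\Bigl(\log\frac1H\Bigr).}
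\]
\end{enumerate}
\end{theorem}

In particular, the theorem gives the order of $\log\rho$ uniformly over all Hurst indices. It shows that
\[
 \log\rho(H)=\vartheta(H)\,\frac{(1-2H)(1-H)}{H^2}\log\frac1{1-H},
\]
where $\vartheta$ is continuous and strictly positive on the closed interval $[0,1]$, with $\vartheta(0)=\frac12\log(8e)$, $\vartheta(1/2)=\kappa/\log2$ and $\vartheta(1)=\frac12$.

The estimates behind (iv) also determine the expected maximum for small $H$.

\begin{theorem}\label{thm:max}
As $H\to0$,
\[
 \E\max_{0\le t\le1}B^H_t=\sqrt{\frac2H}-\frac{\alpha}{\sqrt2}\,H^{1/6}+O\Bigl(\sqrt H\log\frac1H\Bigr).
\]
\end{theorem}

\subsection{Background and earlier results}
Das, \L ochowski, Matsuda and Perkowski \cite{DLMP} constructed the $1/H$-variation along Lebesgue partitions. On the basis of simulations they conjectured that $\rho>1$ for $H<1/2$ and $\rho<1$ for $H>1/2$, against an earlier prediction of equality by Cont and Perkowski \cite{CP}.

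The closest work is that of Bednorz and \L ochowski \cite{BL2026}, who proved this conjecture by comparing increment variances with those of a randomly drifted Brownian motion and of a periodic Brownian bridge. Theorem~\ref{thm:main} contains their theorem, and our proof of the two signs does not use their comparison. Their closed-form bounds for $\rho$ have slopes about $-0.01$ and $-0.74$ on the left and right of $1/2$, whereas the true slope is $-2.243\ldots$. Their lower bound for $\rho$ is about $1.19$ at $H=1/4$ and tends to $\sqrt2$ as $H\to0$. Inequality \eqref{eq:lower} below gives $\rho(1/4)>5.2$, and by (iv) the ratio grows exponentially in $1/H$. Near $H=1$, one of their estimates is sharp once its free parameter is suitably chosen. We quote it for the upper half of the expansion in (ii) and prove the matching lower bound.

First-order expansions at $H=1/2$ are known for supremum functionals; see Delorme, Rosso and Wiese \cite{DRW} and Bisewski, D\k ebicki and Rolski \cite{BDR}. Bisewski \cite{Bis} bounded the expected maximum from below by evaluating fBm at the maximizer of a coupled Brownian motion. Our bound \eqref{eq:lower} is a counterpart of his for truncated variation, although we derive it differently. His result and the upper bound of Borovkov, Mishura, Novikov and Zhitlukhin \cite{BMNZ} give
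\[
 1.128\le\sqrt H\,\E\max_{[0,1]}B^H\le1.695
\]
for small $H$. In \cite[Section 3.1]{Bis} he asks whether a limit exists and what it is. Theorem~\ref{thm:max} answers both questions.

The Airy term has the same origin as the slowdown of branching Brownian motion with decreasing variance. That effect was found by Fang and Zeitouni \cite{FZ} and made precise in \cite{MZ,Mal,NRR}. The use of a curved barrier and an Airy eigenfunction in Section~\ref{sec:small} comes from those works, and the tree process used there is a discounted branching random walk in the sense of Athreya \cite{Ath}. We prove the estimates we need directly.

\subsection{The convexity mechanism and plan of the proof}
We treat the limit \eqref{eq:c} as a function $\Phi$ of the spectral amplitude of a Gaussian process with stationary increments. Section~\ref{sec:spectral} shows that $\Phi$ is convex and monotone. Put
\[
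 s_H=\Gamma(2H+1)\sin\pi H,
\]
and define $G$ by
\begin{equation}\label{eq:G}
 c_H^H=H^H(1-H)^{1-H}\sqrt{s_H}\,e^{G(H)} .
\end{equation}
The two properties of $\Phi$ imply that $G$ is convex on $(0,1)$.

Section~\ref{sec:brownian} computes the derivative of $\Phi$ at Brownian motion in every direction. This gives (i), together with the bound
\begin{equation}\label{eq:lower}
 G(H)\ge g(H):=\log\frac{8\,(2/\pi^2)^{H+1/2}\,(1-2^{-1-2H})\,\zeta(1+2H)}{\cos(\pi(1-2H)/4)}
 \qquad(0<H<1),
\end{equation}
which is exact to first order at $1/2$. Section~\ref{sec:upper} proves (ii), using the explicit bound
\begin{equation}\label{eq:upper}
 c_H\le u_H:=H\Bigl(\frac{s_H}{1-H}\Bigr)^{1/(2H)}\bigl(\pi^2(3-2H)\bigr)^{(1-2H)/(2H)}
 \qquad(1/2<H<1).
\end{equation}
Section~\ref{sec:lower} deduces (iii) from \eqref{eq:lower} and the convexity of $G$. Section~\ref{sec:small} reduces (iv) to two moments of the range of $B^H$ and estimates them.

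\section{Spectral convexity}\label{sec:spectral}
\subsection{The rate as a function of the amplitude}
For $0<\beta<1/2$, let $\M_\beta$ be the space of real Borel functions $a$ on $(0,\infty)$ with finite norm
\[
 |a|_\beta=\sup_{\omega>0}\frac{|a(\omega)|}{\omega^\beta+\omega^{-\beta}},
\]
and let $\M$ be the union of these spaces. Fix independent Brownian motions $W^1,W^2$. For $a\in\M$, let $X^a$ be the continuous version of
\[
 X^a_t=\frac1{\sqrt\pi}\int_0^\infty\frac{a(\omega)}\omega
 \bigl\{\sin\omega t\,dW^1_\omega+(1-\cos\omega t)\,dW^2_\omega\bigr\},\qquad t\in\R .
\]
It has stationary increments, and
\begin{equation}\label{eq:variogram}
 \E(X^a_t)^2=\frac2\pi\int_0^\infty a(\omega)^2\,\frac{1-\cos\omega t}{\omega^2}\,d\omega .
\end{equation}
For $e_H(\omega)=\omega^{1/2-H}$ the right side is $|t|^{2H}/s_H$, so we may take $B^H=\sqrt{s_H}\,X^{e_H}$. Truncated variation is superadditive over adjacent intervals. By Fekete's lemma we can therefore define
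\begin{equation}\label{eq:Phi}
 \Phi(a)=\lim_{L\to\infty}\frac1L\E\TV^1(X^a,[0,L])=\sup_{L>0}\frac1L\E\TV^1(X^a,[0,L]).
\end{equation}
Self-similarity gives
\begin{equation}\label{eq:scaling}
 \Phi(x\sqrt{s_H}\,e_H)=x^{1/H}c_H\qquad(x>0).
\end{equation}

\begin{lemma}\label{lem:Phi}
The functional $\Phi$ is finite and convex on $\M$, and $\Phi(a)\le\Phi(b)$ whenever $|a|\le|b|$. It is Lipschitz on bounded subsets of each $\M_\beta$. Moreover,
\begin{equation}\label{eq:L2}
 \Phi(a+b)\le\Phi(a)+\mu\Bigl(\frac1\pi\int_0^\infty b^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The map $a\mapsto X^a$ is linear, and $\TV^1$ is a supremum of convex functions of the path. Hence $\Phi$ is convex. If $|a|\le|b|$, then $X^b$ has the law of $X^a$ plus an independent copy of $X^{\sqrt{b^2-a^2}}$, and conditional Jensen gives monotonicity.

If $|a|_\beta\le C$, these two properties and \eqref{eq:scaling} give
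\[
 0\le\Phi(a)\le\tfrac12\Phi(2Ce_{1/2-\beta})+\tfrac12\Phi(2Ce_{1/2+\beta})<\infty .
\]
A convex function on a normed space that is bounded on bounded sets is Lipschitz on them.

Finally, adding a path increases $\TV^1$ by at most the total variation of that path. By \eqref{eq:variogram}, $\E|X^b_t-X^b_s|\le\mu|t-s|(\pi^{-1}\int b^2)^{1/2}$. Summing over dyadic partitions bounds the expected total variation of $X^b$ and proves \eqref{eq:L2}.
\end{proof}

\begin{corollary}\label{cor:convex}
For $a\in\M$ put $\|a\|=\inf_{d>0}d\,(1+\Phi(a/d))$. Then $G(H)=\log\|e_H\|$, and $G$ is convex on $(0,1)$. In particular, $c_H$ is locally Lipschitz in $H$.
\end{corollary}
\begin{proof}
This is Amemiya's construction of a norm from a convex functional. It is positively homogeneous by definition, and subadditive and monotone by Lemma~\ref{lem:Phi}. By \eqref{eq:scaling},
\[
 \sqrt{s_H}\,\|e_H\|=\inf_{d>0}\bigl(d+d^{1-1/H}c_H\bigr)=\frac{c_H^H}{H^H(1-H)^{1-H}},
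\]
which identifies $G$. If $H=(1-t)H_0+tH_1$ with $0<t<1$, the arithmetic--geometric mean inequality gives, pointwise,
\[
 \frac{e_H}{\|e_{H_0}\|^{1-t}\|e_{H_1}\|^t}\le(1-t)\frac{e_{H_0}}{\|e_{H_0}\|}+t\frac{e_{H_1}}{\|e_{H_1}\|}.
\]
The right side has norm at most one, and hence so does the left.
\end{proof}

\subsection{Scalar notation and inequalities}
By \eqref{eq:G},
\begin{equation}\label{eq:N}
\begin{gathered}
 H\log\rho(H)=G(H)+N(H),\\
 N(H):=H\log H+(1-H)\log(1-H)+\tfrac12\log s_H-H\log m_H .
\end{gathered}
\end{equation}
We shall use the classical bounds
\begin{equation}\label{eq:psi}
 \psi_1\bigl(x+\tfrac12\bigr)\le\frac1x\le\psi_1(x),\qquad
 \psi\bigl(x+\tfrac12\bigr)\le\log x+\frac1{24x^2}\qquad(x>0).
\end{equation}
The first two compare $\psi_1(x)=\sum_{j\ge0}(x+j)^{-2}$ with integrals. The third holds because $\psi(x+\frac12)-\log x$ is the Laplace transform of $1/t-1/(2\sinh(t/2))$, which is at most $t/24$. We also need
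\begin{equation}\label{eq:sine}
 \frac{\pi^2}{\sin^2\pi x}-\frac1{x^2}\le\pi^2-4\qquad(0<x\le\tfrac12).
\end{equation}
Here the left side is $\sum_{n\ne0}(x+n)^{-2}$, which is even and convex on $(-1,1)$. Finally, differentiation and \eqref{eq:psi} give
\begin{equation}\label{eq:derivs}
\begin{aligned}
 (H\log m_H)'&=\log m_H-\frac1{2H}\Bigl\{\log2+\psi\Bigl(\frac12+\frac1{2H}\Bigr)\Bigr\},\\
 (H\log m_H)''&=\frac1{4H^3}\psi_1\Bigl(\frac12+\frac1{2H}\Bigr)\le\frac1{2H^2},\\
 (\tfrac12\log s_H)''&=2\psi_1(2H+1)-\frac{\pi^2}{2\sin^2\pi H}.
\end{aligned}
\end{equation}

\section{The Brownian index: an exact first variation}\label{sec:brownian}
Put $\lambda_n=\pi^2n^2/2$. Sums marked ``odd'' run over the positive odd integers. Define the linear functional
\[
 \Lambda(a)=\frac{16}\pi\sum_{n\text{ odd}}\int_0^\infty\frac{a(\omega)}{\lambda_n^2+\omega^2}\,d\omega .
\]
Since $\int_0^\infty x^\beta(1+x^2)^{-1}dx=\pi/(2\cos(\pi\beta/2))$ for $|\beta|<1$, the function $g$ of \eqref{eq:lower} satisfies
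\begin{equation}\label{eq:Lambda}
 \Lambda(e_H)=e^{g(H)},\qquad\text{and in particular}\quad\Lambda(1)=2 .
\end{equation}
It follows that $\Lambda$ is continuous on each $\M_\beta$.

\subsection{Reflection with a small stationary drift}
For Brownian motion with constant drift, the truncated-variation rate is due to \L ochowski and Mi\l o\'s \cite{LM}; a derivation of the upper bound by reflection is in \cite[Section 3.1]{BL2026}. We extend the reflection argument to a drift that varies in time.

\begin{lemma}\label{lem:drift}
Let $b$ be a bounded Borel function with bounded support, and let $\sigma^2=\pi^{-1}\int b^2$. Then
\[
 \bigl|\Phi(\sqrt{1+b^2})-1-\tfrac12\Lambda(b^2)\bigr|\le2\sigma^3\,\E|Z|^3 .
\]
In particular, $c_{1/2}=\Phi(1)=1$.
\end{lemma}
\begin{proof}
The process with amplitude $\sqrt{1+b^2}$ has the law of $D_t=W_t+\int_0^tY_s\,ds$. Here $W$ is a Brownian motion, and $Y$ is an independent continuous stationary centered Gaussian process with covariance $\pi^{-1}\int b(\omega)^2\cos\omega t\,d\omega$. Reflect $D$ in $[0,1]$:
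\[
 X_t=X_0+D_t-K^+_t+K^-_t .
\]
The starting point is uniform and independent of $(W,Y)$. The regulators $K^+,K^-$ start at zero and increase only on $\{X=1\}$ and $\{X=0\}$, respectively. We first claim that
\begin{equation}\label{eq:regulators}
 \TV^1(D,[0,L])\le K^+_L+K^-_L\le\TV^1(D,[0,L])+1 .
\end{equation}
The left inequality holds because increments of $X$ have modulus at most one. The right one is trivial if $X$ does not visit $\{0,1\}$. Otherwise, split the visits during $[0,L]$ into maximal runs at the same endpoint; by continuity there are finitely many. Let $t_0$ be the first visit and $t_1<\dots<t_n$ the last visits of the runs. Only one regulator moves on $[t_{i-1},t_i]$. Its increment is $|D_{t_i}-D_{t_{i-1}}|$ for $i=1$ and $|D_{t_i}-D_{t_{i-1}}|-1$ for $i\ge2$. Summing proves \eqref{eq:regulators}.

Write $\E_Y$ for expectation given $Y$. It\^o's formula for $(X-\frac12)^2$ gives
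\begin{equation}\label{eq:ito}
 \Bigl|\E_Y(K^+_L+K^-_L)-L-2\int_0^LY_t\,\E_Y(X_t-\tfrac12)\,dt\Bigr|\le\frac14 .
\end{equation}
Let $P_t$ and $Q_t$ be the semigroups of driftless Brownian motion on $[0,1]$, reflected and killed at the endpoints, respectively. For $f\in C^1[0,1]$, the cosine and sine expansions show that $(P_tf)'=Q_tf'$. It\^o's formula for $s\mapsto P_{t-s}f(X_s)$ therefore yields
\begin{equation}\label{eq:duhamel}
 \E_Yf(X_t)=\int_0^1f+\int_0^tY_s\,\E_Y(Q_{t-s}f')(X_s)\,ds .
\end{equation}
Put
\[
 h_t(x)=Q_t1(x)=\sum_{n\text{ odd}}\frac{4\sin n\pi x}{n\pi}e^{-\lambda_nt},\qquad
 S(t)=\int_0^1h_t=\sum_{n\text{ odd}}\frac4{\lambda_n}e^{-\lambda_nt}.
\]
Both $h_t$ and $h_t'$ are bounded in modulus by $\Theta(t)=4\sum_{n\text{ odd}}e^{-\lambda_nt}$, and $\int_0^\infty\Theta=1$. Apply \eqref{eq:duhamel} first to $f(x)=x$ and then to $f=h_r$, using $|Q_tf'|\le\|f'\|_\infty h_t$:
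\begin{gather*}
 \E_Y(X_t-\tfrac12)=\int_0^tY_s\,\E_Yh_{t-s}(X_s)\,ds,\\
 |\E_Yh_r(X_s)-S(r)|\le\Theta(r)\int_0^s|Y_q|\,\Theta(s-q)\,dq .
\end{gather*}
Since $\E|Y_tY_sY_q|\le\sigma^3\E|Z|^3$, we obtain
\[
 \Bigl|\E\,Y_t(X_t-\tfrac12)-\int_0^t\E(Y_0Y_r)\,S(r)\,dr\Bigr|\le\sigma^3\E|Z|^3 .
\]
Termwise integration gives $\int_0^\infty\E(Y_0Y_r)S(r)\,dr=\Lambda(b^2)/4$. Now average \eqref{eq:ito} over $Y$, divide by $L$, let $L\to\infty$ and use \eqref{eq:regulators}.
\end{proof}

\subsection{The derivative in every direction}
\begin{lemma}\label{lem:gateaux}
For every $\phi\in\M$, we have $\Phi(1+\varepsilon\phi)=1+\varepsilon\Lambda(\phi)+o(\varepsilon)$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Phi}, the one-sided derivative
\[
 p(\phi)=\lim_{\varepsilon\downarrow0}\frac{\Phi(1+\varepsilon\phi)-1}\varepsilon
\]
exists, is sublinear, and is Lipschitz on each $\M_\beta$. It suffices to show that $p=\Lambda$.

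If $\phi\ge0$ is bounded with bounded support, apply Lemma~\ref{lem:drift} with $b^2=2\varepsilon\phi+\varepsilon^2\phi^2$. The error is $O(\varepsilon^{3/2})$, so $p(\phi)=\Lambda(\phi)$. For $\phi\in\M_\beta$ and $\beta<\beta'<1/2$, the truncations $\phi\mathbf1_{[1/n,n]}$ converge to $\phi$ in $\M_{\beta'}$. Hence $p=\Lambda$ on all nonnegative elements of $\M$.

For a real constant $x$, \eqref{eq:scaling} gives $p(x)=2x=\Lambda(x)$. Sublinearity, applied with $x$ and $-x$, then gives $p(\phi+x)=p(\phi)+2x$. Thus $p=\Lambda$ on all bounded functions. A second truncation extends the identity to $\M$.
\end{proof}

\begin{corollary}\label{cor:tangent}
Inequality \eqref{eq:lower} holds. Moreover, $G(1/2)=g(1/2)$, and $G$ is differentiable at $1/2$ with $G'(1/2)=g'(1/2)$.
\end{corollary}
\begin{proof}
Convexity and Lemma~\ref{lem:gateaux} give $\Phi(a)\ge1+\Lambda(a-1)=\Lambda(a)-1$. Hence $\|a\|\ge\Lambda(a)$, which for $a=e_H$ is \eqref{eq:lower}. Both sides of \eqref{eq:lower} equal $\log2$ at $H=1/2$.

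In the norm of $\M_{1/4}$ we have $e_{1/2+\delta}=1-\delta\log\omega+O(\delta^2)$. By the Lipschitz property and Lemma~\ref{lem:gateaux}, the map $H\mapsto\Phi(e_H)$ has derivative $\Lambda(-\log\omega)=2g'(1/2)$ at $1/2$. It remains to differentiate
\[
 G(H)=H\log\Phi(e_H)-H\log H-(1-H)\log(1-H).\qedhere
\]
\end{proof}

From the definition of $g$,
\begin{equation}\label{eq:gprime}
 g'(\tfrac12)+\log\frac{\pi^2}2=\frac23\log2+2\frac{\zeta'(2)}{\zeta(2)}=-\frac{16}{\pi^2}\sum_{n\text{ odd}}\frac{\log n}{n^2}.
\end{equation}
By \eqref{eq:derivs}, $N'(1/2)=\psi(2)+\log2+\psi(3/2)=3-2\gamma-\log2$. Therefore
\begin{equation}\label{eq:slope}
 (g+N)(\tfrac12)=0,\qquad(g+N)'(\tfrac12)=-2\kappa .
\end{equation}
With \eqref{eq:N} and Corollary~\ref{cor:tangent}, this proves Theorem~\ref{thm:main}(i).

\section{The upper half: a frequency cutoff}\label{sec:upper}
\subsection{A bound covering \texorpdfstring{$1/2<H<1$}{1/2 < H < 1}}
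For $\Omega>0$ we have $e_H\le\Omega^{1/2-H}+(e_H-\Omega^{1/2-H})_+$, and
\[
 \int_0^\infty(e_H-\Omega^{1/2-H})_+^2\,d\omega=\frac{(2H-1)^2\,\Omega^{2-2H}}{2(1-H)(3-2H)} .
\]
Put $A=s_H/(1-H)$ and $B=\pi^2(3-2H)$. Lemma~\ref{lem:Phi}, with $\Phi(x)=x^2$ for constant $x$, gives
\[
 c_H\le(1-H)A\,\Omega^{1-2H}+(2H-1)\sqrt{A/B}\;\Omega^{1-H}.
\]
The choice $\Omega^H=\sqrt{AB}$ proves \eqref{eq:upper}.

To compare $u_H$ with $m_H$, consider
\[
 I(H)=H\log\frac{u_H}{m_H}=H\log H+\tfrac12\log A-(H-\tfrac12)\log B-H\log m_H .
\]
It vanishes at $1/2$. It also tends to zero as $H\to1$, because $A\to2\pi$, $B\to\pi^2$ and $m_H\to\mu$. By \eqref{eq:psi}, \eqref{eq:derivs}, and \eqref{eq:sine} at $x=1-H$,
\[
 I''(H)\ge\Bigl(\frac1H-\frac1{2H^2}\Bigr)+\Bigl(\frac2{2H+1}+\frac4{3-2H}\Bigr)-\frac{\pi^2-4}2 .
\]
The first bracket is nonnegative. With $\delta=H-\frac12$, the second is $1/(1+\delta)+2/(1-\delta)\ge3+\delta$. So $I''\ge5-\pi^2/2>0$. A strictly convex function that vanishes at both ends of an interval is negative inside, and hence $\rho<1$ on $(1/2,1)$.

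\subsection{The limit \texorpdfstring{$H\to1$}{H to 1}}
Put $\varepsilon=1-H$ and $T=\varepsilon^{-1/2}$, and let $\Delta_j=B^H_{jT}-B^H_{(j-1)T}$. Partition $[0,nT]$ at the grid points where these increments change sign. This gives
\[
 \TV^1(B^H,[0,nT])\ge\sum_{j=1}^n|\Delta_j|-1-\#\{j<n:\Delta_j\Delta_{j+1}<0\}.
\]
Consecutive increments have correlation $2^{2H-1}-1=1-O(\varepsilon)$. They have opposite signs with probability $\pi^{-1}\arccos(2^{2H-1}-1)=O(\sqrt\varepsilon)$. Consequently
\[
 c_H\ge\mu T^{-\varepsilon}-O(\sqrt\varepsilon/T)=\mu\,\varepsilon^{\varepsilon/2}-O(\varepsilon).
\]

For the reverse inequality we quote \cite[Sections 3.1 and 3.3]{BL2026}: for every $1/2<H<1$ and $T>0$,
\[
 c_H\le\mu\Bigl(\sqrt w+\frac{\pi^2v^2}{12\sqrt w}\Bigr),\qquad v=(2-2H)T^{2H-1},\quad w=(2H-1)T^{2H-2}.
\]
With our choice of $T$, we have $v^2\le4\varepsilon$ and $\sqrt w=\varepsilon^{\varepsilon/2}+O(\varepsilon)$. Thus $c_H=\mu\,\varepsilon^{\varepsilon/2}+O(\varepsilon)$. Since $m_H=\mu+O(\varepsilon)$ and $\varepsilon^{\varepsilon/2}=1+\frac12\varepsilon\log\varepsilon+O(\varepsilon)$, Theorem~\ref{thm:main}(ii) follows.

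\section{The lower half: the Brownian tangent}\label{sec:lower}
Throughout this section $0<H\le1/2$.

\subsection{The best exponential constant}
We show that $g+N$ is strictly convex. Riemann's function $\xi(z)=(z-1)\pi^{-z/2}\Gamma(1+z/2)\zeta(z)$ satisfies $2\xi(z)=\E Y^z$ for a positive random variable $Y$ and all real $z$; see \cite{BPY}. So $\log\xi$ is convex, and
\[
 \frac{d^2}{dH^2}\log\zeta(1+2H)\ge\frac1{H^2}-\psi_1\bigl(\tfrac32+H\bigr).
\]
Since $\sinh x\ge x$ for $x\ge0$,
\[
 \frac{d^2}{dH^2}\log(1-2^{-1-2H})=-\frac{\log^22}{\sinh^2((H+\frac12)\log2)}\ge-4 .
\]
The cosine in \eqref{eq:lower} contributes at least $\pi^2/4$ to $g''$. By \eqref{eq:sine}, \eqref{eq:derivs} and $H(1-H)\le1/4$,
\[
 N''(H)\ge4+2\psi_1(1+2H)-\frac1{H^2}-\frac{\pi^2-4}2 .
\]
Add these bounds. As $\psi_1$ is decreasing and $1+2H\le\frac32+H\le2$,
\[
 (g+N)''\ge\psi_1(2)+2-\frac{\pi^2}4=1-\frac{\pi^2}{12}>0 .
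\]
Now \eqref{eq:N}, \eqref{eq:lower} and \eqref{eq:slope} give
\[
 H\log\rho(H)\ge(g+N)(H)>\kappa(1-2H)\qquad(0<H<1/2).
\]
This is the inequality in Theorem~\ref{thm:main}(iii). The constant is optimal because, by (i), $\log\rho(H)/(1/H-2)\to\kappa$ as $H\to1/2$.

\subsection{Strict monotonicity}
Corollaries~\ref{cor:convex} and~\ref{cor:tangent} give $G'(H)\le g'(1/2)$ wherever $G'(H)$ exists. Hence, for almost every $H$,
\begin{equation}\label{eq:mono}
 H^2(\log\rho)'(H)\le\bigl\{Hg'(\tfrac12)-g(H)\bigr\}+\bigl\{HN'(H)-N(H)\bigr\}.
\end{equation}

Put $x=\pi H$. For the first bracket, the trapezoid rule and an integral comparison give
\[
 \sum_{n\text{ odd}}n^{-1-2H}\ge\frac12+\frac1{4H},\qquad
 \sum_{n\text{ odd}}\frac{\log n}{n^2}\ge\frac12\int_3^\infty\frac{\log y}{y^2}\,dy>\frac13 .
\]
The first sum is $(1-2^{-1-2H})\zeta(1+2H)$. The second estimate shows that the quantity \eqref{eq:gprime} is less than $-1/2$. Also $\cos^2(\pi(1-2H)/4)=(1+\sin x)/2$ and $(1+\sin x)^2\le2(1+4H)$. Substituting in the definition of $g$,
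\[
 Hg'(\tfrac12)-g(H)\le\log\frac{\pi H}{4(1+2H)}-\frac H2+\frac14\log\bigl(2(1+4H)\bigr).
\]

By \eqref{eq:derivs}, the second bracket in \eqref{eq:mono} is $-\log(1-H)$ plus the three left sides below:
\begin{align*}
 H\psi(2H+1)-\tfrac12\log\Gamma(2H+1)&=\frac12\int_0^{2H}y\,\psi_1(1+y)\,dy\le H-\frac14\log(1+4H),\\
 \tfrac12(x\cot x-\log\sin x)&\le\frac12-\frac12\log(\pi H)-\frac{\pi^2H^2}{12},\\
 \tfrac12\bigl\{\log2+\psi\bigl(\tfrac12+\tfrac1{2H}\bigr)\bigr\}&\le-\frac12\log H+\frac{H^2}{12}.
\end{align*}
The first and third estimates follow from \eqref{eq:psi}. The second follows from the expansion
\[
 x\cot x+\log\frac x{\sin x}=1-\sum_{k\ge1}\Bigl(2-\frac1k\Bigr)\zeta(2k)H^{2k}.
\]
Adding everything and using $(1+2H)(1-H)\ge1$, we get
\[
 H^2(\log\rho)'(H)\le\Bigl(\frac12+\frac12\log\pi-\frac74\log2\Bigr)+\Bigl(\frac H2-\frac{\pi^2-1}{12}H^2\Bigr)<-\frac1{20}.
\]
Indeed, the first bracket is below $-0.14$ because $\log\pi<1.145$ and $\log2>0.693$, and the second is at most $3/(4(\pi^2-1))<0.09$. Since $\log\rho$ is locally Lipschitz, it is strictly decreasing on $(0,1/2]$. This completes Theorem~\ref{thm:main}(iii).

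\section{Small Hurst indices: Airy barriers}\label{sec:small}
Let $R_H=\range(B^H,[0,1])$, where the range is the maximum minus the minimum.

\subsection{Reduction to the range}
\begin{lemma}\label{lem:range}
For $0<H<1$,
\[
 \frac He\,(\E R_H)^{1/H}\le c_H\le\frac{12H}{1-H}\,\E R_H^{1/H}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Phi}, $c_H\ge(T^H\E R_H-1)/T$ for every $T>0$. Choose $T^H\E R_H=1/(1-H)$ and use $(1-H)^{1/H-1}\ge1/e$.

For the upper bound, put the measure $t^{-2}dx\,dt$ on the windows $[x,x+t]$. Given a partition of $[0,L]$, assign to each cell $I$ the windows that contain $I$ and have length less than $2|I|$. They have measure
\[
 \int_{|I|}^{2|I|}\frac{t-|I|}{t^2}\,dt=\log2-\frac12>\frac16,
\]
and their left endpoints lie in $[-L,L]$. No window is assigned to two cells, since its cell covers more than half of it. Therefore
\[
 \TV^1(B^H,[0,L])\le6\int_{-L}^L\int_0^\infty\bigl(\range(B^H,[x,x+t])-1\bigr)_+\frac{dt}{t^2}\,dx .
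\]
The range in the integrand has the law of $t^HR_H$. Take expectations and use
\[
 \int_0^\infty(t^Hr-1)_+\frac{dt}{t^2}=\frac H{1-H}\,r^{1/H}.\qedhere
\]
\end{proof}

\subsection{The Airy operator}
For the rest of this section $H$ is sufficiently small, and $C$ denotes absolute constants. Put
\[
 \nu_0=\sqrt2\Bigl(1-\frac\alpha2H^{2/3}\Bigr),\qquad d_H=\frac{2\nu_0}{\sqrt H}.
\]
We use speeds $\nu=\nu_0+aH$ with $a=4$ or $a=-3$, and the operators
\[
 \mathcal L=\frac12\frac{d^2}{dx^2}+(\nu+Hx)\frac d{dx},\qquad
 \mathcal S=-\frac12\frac{d^2}{dx^2}+\frac{(\nu+Hx)^2+H}2 .
\]
They are related by
\begin{equation}\label{eq:conj}
 \mathcal L\bigl(e^{-\nu x-Hx^2/2}\,u\bigr)=-e^{-\nu x-Hx^2/2}\,\mathcal Su .
\end{equation}
Let $k=(2\nu H)^{1/3}$ and $\varphi(x)=\Ai(kx-\alpha)$. This function has a simple zero at $0$, is positive on $(0,\infty)$, and satisfies $\varphi''=(2\nu Hx-\alpha k^2)\varphi$. Thus, for $y\ge0$,
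\begin{equation}\label{eq:airy}
 \mathcal S[\varphi(\cdot+y)](x)=\Bigl(\mathcal E-\nu Hy+\frac H2+\frac{H^2x^2}2\Bigr)\varphi(x+y),
\end{equation}
where
\begin{equation}\label{eq:energy}
 \mathcal E=\frac{\nu^2+\alpha k^2}2=1+\sqrt2\,aH+O(H^{4/3}).
\end{equation}
The value $\nu_0$ was chosen to cancel the term of order $H^{2/3}$ in \eqref{eq:energy}.

\subsection{An upper bound from a supermartingale}
\begin{lemma}\label{lem:up}
For small $H$, we have $\E R_H^{1/H}\le CH^{-1}d_H^{1/H}$.
\end{lemma}
\begin{proof}
Take $\nu=\nu_0+4H$ and
\[
 f(x)=e^{-\nu x-Hx^2/2}\,\frac{\varphi(x+3)}{\varphi(3)},\qquad x\ge0 .
\]
By \eqref{eq:energy}, $\mathcal E-3\nu H=1+\sqrt2H+O(H^{4/3})\ge1$. Also $f'(0)\to-\sqrt2+\frac13<-1$ as $H\to0$. With \eqref{eq:conj} and \eqref{eq:airy}, this gives
\begin{equation}\label{eq:super}
 f>0,\qquad f(0)=1,\qquad f'(0)\le-1,\qquad\mathcal Lf\le-f .
\end{equation}

We expose the frequencies above one in increasing order. For $r\ge0$, let
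\[
 V_r(t)=\int_1^{e^r}\omega^{-1/2-H}\bigl\{\sin\omega t\,dW^1_\omega-\cos\omega t\,dW^2_\omega\bigr\}.
\]
Integration by parts in $\omega$ gives a version for which $V_r(t)$ and $V_r'(t)=\partial_tV_r(t)$ are jointly continuous. For fixed $t$, these two are Gaussian martingales in $r$. Their cross-covariances vanish, so they are independent processes. The first has quadratic variation $\int_0^re^{-2Hq}dq$, and the second has variance at most $e^{2(1-H)r}$.

Define a barrier, the largest excess over it, and a rescaled gap:
\[
 \theta_r=\frac\nu H(1-e^{-Hr}),\qquad K_r(t)=\max_{0\le q\le r}\bigl(V_q(t)-\theta_q\bigr),\qquad
 \eta_r(t)=e^{Hr}\bigl(K_r(t)-V_r(t)+\theta_r\bigr).
\]
Fix $t$ and omit it from the notation. Then $\eta\ge0$, $K$ increases only on $\{\eta=0\}$, and
\[
 d\eta_r=(\nu+H\eta_r)\,dr+d\widetilde W_r+e^{Hr}dK_r
\]
for a Brownian motion $\widetilde W$. The finite-variation part of $e^{r+K_r}f(\eta_r)$ has differential
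\[
 e^{r+K_r}\bigl\{(f+\mathcal Lf)(\eta_r)\,dr+(1+e^{Hr}f'(0))\,dK_r\bigr\}.
\]
By \eqref{eq:super}, $e^{r+K_r}f(\eta_r)$ is therefore a nonnegative supermartingale starting at one.

For an integer $j\ge0$, let $\tau_j$ be the first $r\ge j$ with $\eta_r=0$, and let $E_j=\{\tau_j\le j+1\}$. Optional stopping gives $\E[e^{K_{\tau_j}};E_j]\le e^{-j}$. On $E_j$,
\[
 K_{j+1}-K_{\tau_j}\le\max_{\tau_j\le r\le j+1}(V_r-V_{\tau_j}).
\]
Given the past at $\tau_j$, the right side is stochastically dominated by $|Z|$. Since $\E e^{|Z|}<4$,
\begin{equation}\label{eq:contact}
 \E\bigl[e^{K_{j+1}};E_j\bigr]\le4e^{-j}.
\end{equation}

Now let $t$ vary. Fix an integer $n\ge1$ and put $F(t)=e^{K_n(t)}$, a Lipschitz function on $[0,1]$. Suppose the maximum defining $K_n(t)$ is attained at $r\in[j,j+1]$, where $j<n$. Then $E_j(t)$ occurs and $K_n(t)=K_{j+1}(t)$. If $K_n$ is differentiable at $t$, then also $K_n'(t)=V_r'(t)$, because $K_n-V_r$ has a minimum at $t$. Hence, for almost every $t$,
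\[
 |F'(t)|\le\sum_{j\ge0}e^{K_{j+1}(t)}\mathbf1_{E_j(t)}\max_{r\le j+1}|V_r'(t)| ,
\]
and the same sum without its last factor bounds $F(t)$ for every $t$. Independence, \eqref{eq:contact} and Doob's inequality give
\[
 \E\max_{[0,1]}F\le\E F(0)+\E\int_0^1|F'|\le\sum_{j\ge0}4e^{-j}\bigl(1+2e^{(1-H)(j+1)}\bigr)\le\frac CH .
\]
We have $V_n\le K_n+\nu/H$, and $-V_n$ has the same law as $V_n$. By Cauchy--Schwarz,
\[
 \E\exp\Bigl(\frac12\range(V_n,[0,1])-\frac\nu H\Bigr)\le\frac CH .
\]

It remains to restore the low frequencies. Let $U=\sqrt\pi\,X^{e_H\mathbf1_{(0,1]}}$. This process is independent of $V$, and its derivative is stationary with variance at most one. By Jensen's inequality, $\E\exp(\frac12\range(U,[0,1]))\le4$. For each $t$, almost surely,
\[
 U_t+V_n(t)-V_n(0)\longrightarrow\sqrt{\pi/s_H}\,B^H_t\qquad(n\to\infty).
\]
Apply Fatou's lemma, using rational $t$, and note that $s_H\le\pi H$. We obtain
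\[
 \E\exp\Bigl(\frac{R_H}{2\sqrt H}-\frac\nu H\Bigr)\le\frac CH .
\]
As $\nu\ge1$, every $y\ge0$ satisfies $y^{1/H}\le(\nu/H)^{1/H}(1+e^{y-\nu/H})$. Therefore $\E R_H^{1/H}\le CH^{-1}(2\nu/\sqrt H)^{1/H}$. Finally, $(\nu/\nu_0)^{1/H}\le e^4$.
\end{proof}

\subsection{A lower bound from a binary tree}
\begin{lemma}\label{lem:down}
For small $H$, we have $\E R_H\ge H^{5H}d_H$.
\end{lemma}
\begin{proof}
Put
\[
 \ell=\log\frac2{1-H},\qquad q=e^{-H\ell},\qquad\sigma^2=\frac{1-q^2}{2H}.
\]
Attach independent standard normal variables to the nonempty binary words. For $i\in\{0,1\}^n$, let
\[
 T_i=\sigma\sum_{j=1}^nq^{j-1}Z_{i_1\dots i_j},\qquad M_n=\max_{i\in\{0,1\}^n}T_i,\qquad M_0=0 .
\]
Construct a Cantor set in $[0,1]$ by repeatedly removing the middle fraction $H$ of each interval. The intervals of stage $n$ have length $e^{-n\ell}$; call their left endpoints $t_i$, $i\in\{0,1\}^n$. If $i$ and $i'$ first differ at position $j+1$, then
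\[
 |t_i-t_{i'}|^{2H}\ge(He^{-j\ell})^{2H}=H^{2H}q^{2j},\qquad\E(T_i-T_{i'})^2\le q^{2j}/H .
\]
The Sudakov--Fernique inequality therefore gives, for every $n$,
\begin{equation}\label{eq:SF}
 \E R_H=2\,\E\max_{[0,1]}B^H\ge2H^{H+1/2}\,\E M_n .
\end{equation}

We next build a subsolution for the recursion satisfied by the tail of $M_n$. Take $\nu=\nu_0-3H$. By \eqref{eq:airy} with $y=0$, the Rayleigh quotient of $\varphi$ for $\mathcal S$ on $(0,\infty)$ is
\[
 \mathcal E+\frac H2+O(H^2k^{-2})=1-\Bigl(3\sqrt2-\frac12\Bigr)H+O(H^{4/3})<1-3H .
\]
Cutting off $\varphi$ far from the origin shows that, for some finite $A=A(H)$, the principal Dirichlet eigenvalue $\lambda$ of $\mathcal S$ on $(0,A)$ is less than $1-3H$. By \eqref{eq:conj} there is a continuous function $f$ on $\R$, positive on $(0,A)$ and zero elsewhere, with $\max f=1$ and $\mathcal Lf=-\lambda f$ on $(0,A)$.

Let $\eta$ now be the diffusion on $\R$ with generator $\mathcal L$. Discarding the paths that leave $(0,A)$, we get
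\[
 \E_xf(\eta_\ell)\ge e^{-\lambda\ell}f(x)\ge\frac{1+H}2f(x)\qquad(x\in\R).
\]
The last step holds for small $H$ because $2e^{-(1-3H)\ell}=1+(3\log2-1)H+O(H^2)$ and $3\log2>2$. If $\eta_0+\nu/H=y$, then $\eta_\ell+\nu/H$ has the law of $(y-\sigma Z)/q$. Thus $\tilde f(y)=Hf(y-\nu/H)$ satisfies
\begin{equation}\label{eq:sub}
 0\le\tilde f\le H,\qquad\E\tilde f\Bigl(\frac{y-\sigma Z}q\Bigr)\ge\frac{1+H}2\tilde f(y).
\end{equation}

Let $w_n(y)=\PP(M_n+q^n(A+\nu/H)\ge y)$ and $\chi(z)=2z-z^2$. Splitting the tree at its root gives
\[
 w_{n+1}(y)=\chi\Bigl(\E\,w_n\Bigl(\frac{y-\sigma Z}q\Bigr)\Bigr).
\]
The function $\chi$ increases on $[0,1]$, and $\chi(\frac{1+H}2z)\ge z$ for $0\le z\le H$. Since $w_0\ge\tilde f$, induction with \eqref{eq:sub} gives $w_n\ge\tilde f$ for all $n$. Evaluate this at a maximum point of $\tilde f$, which lies strictly above $\nu/H$. For $n$ large enough, we obtain
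\[
 \PP(M_n\ge\nu/H)\ge H .
\]

To pass to the expectation, fix such an $n$ and let $j=\lceil2\log_2(1/H)\rceil$. The vertices of generation $j$ carry $2^j\ge H^{-2}$ independent copies of $M_n$. Their maximum $M^*$ is below $\nu/H$ with probability at most $e^{-1/H}$. It also dominates a centered Gaussian variable of variance at most $1/(2H)$. By Cauchy--Schwarz,
\[
 \E M^*\ge\frac\nu H(1-e^{-1/H})-\frac{e^{-1/(2H)}}{\sqrt{2H}}\ge\frac\nu H-1 .
\]
The vertex attaining $M^*$ is independent of the variables in the first $j$ generations, so the sum along the path to it has mean zero. Hence $\E M_{n+j}\ge q^j(\nu_0-4H)/H$. For small $H$ we have $q^j\ge H^{3H}$ and $\nu_0-4H\ge H^H\nu_0$. Inserting these bounds in \eqref{eq:SF} proves the lemma.
\end{proof}

\section{Completion and scope}
Continuity of $\rho$ follows from Corollary~\ref{cor:convex}. Parts (i), (ii) and (iii) of Theorem~\ref{thm:main} were proved in Sections~\ref{sec:brownian}, \ref{sec:upper} and~\ref{sec:lower}. For (iv), Lemmas~\ref{lem:range}--\ref{lem:down} give
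\[
 e^{-1}H^6\,d_H^{1/H}\le c_H\le C\,d_H^{1/H}
\]
for small $H$. By the definition of $d_H$ and Stirling's formula,
\[
 \frac{\log d_H}H=\frac1{2H}\log\frac8H-\frac\alpha{2H^{1/3}}+O(H^{1/3}),\qquad
 \log m_H=\frac1{2H}\log\frac1{eH}+O(1).
\]
Subtracting completes the proof of Theorem~\ref{thm:main}.

Lemmas~\ref{lem:up} and~\ref{lem:down}, with Jensen's inequality, also give
\[
 H^{5H}d_H\le\E R_H\le(C/H)^Hd_H .
\]
So $\E\max_{[0,1]}B^H=\frac12d_H\,(1+O(H\log(1/H)))$, which is Theorem~\ref{thm:max}.

We do not obtain a closed form for $c_H$ when $H\ne1/2$, and we do not identify the polynomial factor in (iv). Monotonicity cannot extend to all of $(0,1)$, because $\rho$ returns to one as $H\to1$. The ratio therefore attains its minimum inside $(1/2,1)$. Whether it has only one local minimum there remains open.

\begin{thebibliography}{99}
\bibitem{Ath} K. B. Athreya, Discounted branching random walks, \emph{Adv. Appl. Probab.} 17 (1985).
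\bibitem{BL2025} W. M. Bednorz and R. M. \L ochowski, Concentration of the truncated variation of fractional Brownian motions of any Hurst index, their $1/H$-variations and local times, arXiv:2512.14021.
\bibitem{BL2026} W. M. Bednorz and R. M. \L ochowski, Proof of the conjecture about inequality of $1/H$-variations of fractional Brownian motion along the equidistant and the Lebesgue partitions, arXiv preprint, October 2026.
\bibitem{BPY} P. Biane, J. Pitman and M. Yor, Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions, \emph{Bull. Amer. Math. Soc.} 38 (2001).
\bibitem{Bis} K. Bisewski, Lower bound for the expected supremum of fractional Brownian motion using coupling, \emph{J. Appl. Probab.} 60 (2023); arXiv:2201.00706.
\bibitem{BDR} K. Bisewski, K. D\k ebicki and T. Rolski, Derivatives of sup-functionals of fractional Brownian motion evaluated at $H=1/2$, \emph{Electron. J. Probab.} 27 (2022).
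\bibitem{BMNZ} K. Borovkov, Yu. Mishura, A. Novikov and M. Zhitlukhin, New and refined bounds for expected maxima of fractional Brownian motion, \emph{Statist. Probab. Lett.} 137 (2018).
\bibitem{CP} R. Cont and N. Perkowski, Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity, \emph{Trans. Amer. Math. Soc. Ser. B} 6 (2019).
\bibitem{DLMP} P. Das, R. \L ochowski, T. Matsuda and N. Perkowski, Level crossings of fractional Brownian motion, arXiv:2308.08274.
\bibitem{DRW} M. Delorme, A. Rosso and K. J. Wiese, Pickands' constant at first order in an expansion around Brownian motion, \emph{J. Phys. A} 50 (2017).
\bibitem{FZ} M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching Brownian motion, \emph{J. Stat. Phys.} 149 (2012).
\bibitem{LM} R. M. \L ochowski and P. Mi\l o\'s, On truncated variation, upward truncated variation and downward truncated variation for diffusions, \emph{Stochastic Process. Appl.} 123 (2013).
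\bibitem{MZ} P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem{Mal} B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Power-like delay in time inhomogeneous Fisher--KPP equations, \emph{Comm. Partial Differential Equations} 40 (2015).
\end{thebibliography}

\end{document}
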